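\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,framed,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{property}[thm]{Property}
\newtheorem{fact}[thm]{Fact}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}

\title[Minimal Dominating Sets in Chordal Graphs]{Linear and Almost Optimal Delay for Enumerating Minimal Dominating Sets in Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kant\'e, Limouzy, Mary, Nourine and Uno showed that the minimal dominating sets of a chordal graph can be listed with polynomial delay. For a chordal graph with $n$ vertices and $m$ edges, we list them with delay $O(n+m)$ and $O(n)$ words of working memory. We then reduce the delay to $O(n^{1+\varepsilon})$, for every $\varepsilon>0$, after a polynomial pre-processing. This is optimal up to the factor $n^{\varepsilon}$ when the solutions are written out in full.
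\end{abstract}

\maketitle

\section{Introduction}

An enumeration problem asks for all the members of a family, each exactly once. An algorithm for it is \emph{output-polynomial} if its total time is polynomial in the sizes of the input and the output. A finer measure is its \emph{delay}, the longest time that it runs without an output. Any pre-processing that is excluded from the delay will be mentioned explicitly.

A set of vertices is \emph{dominating} if it meets every closed neighborhood, and \textsc{Dom-Enum} is the problem of listing the inclusion-wise minimal dominating sets of a graph. With respect to output-polynomial time it is equivalent to listing the minimal transversals of a hypergraph, already in co-bipartite graphs \cite{KLMN}. Both problems can be solved in output-quasi-polynomial time \cite{FK}, and Kobayashi, Kurita and Wasa \cite{KKW} recently ruled out output-polynomial time under the Exponential Time Hypothesis. Efficient algorithms therefore need structure. For instance, there is an output-polynomial algorithm for $K_t$-free graphs \cite{BDHPR} and a polynomial delay algorithm for chordal bipartite graphs \cite{CDG}.

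This paper is about \emph{chordal} graphs, those with no induced cycle of length at least four. Kant\'e, Limouzy, Mary, Nourine and Uno \cite{KLMNU} solved \textsc{Dom-Enum} in this class with polynomial delay and polynomial space. To our knowledge, linear delay was known only for subclasses, such as split and $P_6$-free chordal graphs \cite{KLMN} and interval graphs \cite{KLMNU13}. Defrain and Nourine \cite{DN} obtained delay $O(n+m)$ in $P_7$-free chordal graphs, with quadratic space and pre-processing, and delay $O(n^3m)$ in $P_8$-free chordal graphs. They also showed that a key step of their method is NP-complete in $P_9$-free chordal graphs. Here $n$ and $m$ are the numbers of vertices and edges. Our first result covers the whole class.

\begin{thm}\label{thm:linear}
The minimal dominating sets of a chordal graph can be listed deterministically with delay $O(n+m)$, using $O(n)$ words of memory besides the read-only input.
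\end{thm}

A solution has at most $n$ vertices, so the term $m$ is not forced by the output. Our second result removes it.

\begin{thm}\label{thm:fast}
For every fixed $\varepsilon>0$, the $\nu$ minimal dominating sets of a chordal graph can be listed in each of the following ways.
\begin{enumerate}
\item[(a)] Deterministically, in polynomial space and total time $O(n^{1+\varepsilon}\nu)+n^{O(1)}$.
\item[(b)] Deterministically, with delay $O(n^{1+\varepsilon})$ after a polynomial pre-processing. The space may be exponential.
\item[(c)] In polynomial space, with delay $O(n^{1+\varepsilon})$ after a polynomial pre-processing, by a randomized algorithm. Its output is always correct, and with probability at least $1-2^{-n}$ the time bounds hold throughout the run.
\end{enumerate}
\end{thm}

The degrees of the polynomials depend on $\varepsilon$. The exponent $1$ cannot be lowered when solutions are written out in full: a clique on $n/2$ vertices, each with a pendant neighbor, has $2^{n/2}$ minimal dominating sets, all of size $n/2$. Theorem~\ref{thm:fast} appears to be new even for split graphs.

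Both algorithms are reverse searches \cite{AF} built on the \emph{flipping} operation of Golovach, Heggernes, Kratsch and Villanger \cite{GHKV}. Read from child to parent, a flip replaces a vertex by an independent set of its private neighbors. It is hard to undo in general, since many other vertices may become redundant and the independent set has to be guessed. In chordal graphs we can choose the vertex so that nothing becomes redundant. Moreover, if the independent set is chosen by Gavril's greedy rule \cite{Gavril}, it can be read off from the result. This gives Theorem~\ref{thm:linear}.

For Theorem~\ref{thm:fast} we expand many nodes of the search at once by rectangular matrix multiplication. This idea is due to Comin and Rizzi \cite{CR}, who built on Makino and Uno \cite{MU} to list maximal cliques. It does not suffice here, because a single dominating set may need $\Theta(n)$ matrix-vector products. We reorganize the search so that a node needing $k$ products has only about $n/k$ candidate children, and so that many nodes share the same small submatrices.

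\medskip
\paragraph*{\bf Summary.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:flip} describes flips and their inverses, and Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}. The second search tree is built in Section~\ref{sec:windows} and traversed in Section~\ref{sec:fast}. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Definitions and Notations}

Throughout, $G$ is a chordal graph with vertex set $V$ and $n\ge2$. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. We write $D+u$ and $D-u$ for $D\cup\{u\}$ and $D\setminus\{u\}$. For $w\in D$, the set of \emph{private neighbors} of $w$ is
\[P(D,w):=\{y\in V\mid N[y]\cap D=\{w\}\}.\]
A vertex $w$ is \emph{isolated in $D$} if it belongs to $D$ and has no neighbor in $D$, that is, if $w\in P(D,w)$. A \emph{solution} is a minimal dominating set. Equivalently, it is a dominating set in which every vertex has a private neighbor.

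We use a RAM with words of $O(\log n)$ bits. In Theorem~\ref{thm:fast}(b), as is usual with exponential memory, pointer operations take unit time. The notation $\tO$ hides powers of $\log n$.

Lotti and Romani \cite{LR} proved that $\omega(1,1,b)-b$ tends to $1$ as $b\to\infty$, where $\omega(1,1,b)$ is the exponent of multiplying an $r\times r$ matrix by an $r\times r^b$ matrix. We use this in the following form.

\begin{fact}\label{fact:mm}
For every $\delta>0$ there is an integer $b\ge1$ such that, for $r_1,r_2\le n$, an $r_1\times r_2$ matrix with entries in $\{0,1\}$ can be multiplied by $\gamma$ vectors with entries in $\{0,\dots,n\}$ in total time $O((\gamma+n^b)(r_1+r_2)n^\delta)$.
\end{fact}

\begin{proof}
For a suitable $b$, the recursive use of a fixed bilinear algorithm over $\mathbb Q$ multiplies an $r\times r$ matrix by $r^b$ vectors in $O(r^{b+1+\delta})$ operations. After clearing denominators, all numbers have $O(\log n)$ bits. Put $r:=\min(r_1,r_2)$. Padding with zeros, cut the matrix into $O((r_1+r_2)/r)$ squares of side $r$. Each square costs $O((\gamma+r^b)r^{1+\delta})$.
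\end{proof}

\subsection{Elimination Orderings of Chordal Graphs}

We take $V=\{1,\dots,n\}$, numbered so that
\[N^-[v]:=\{y\in N[v]\mid y\le v\}\]
is a clique for every $v$. Maximum cardinality search finds such a numbering in time $O(n+m)$ with $O(n)$ additional words \cite{TY}. A vertex $w\in D$ is \emph{active in $D$} if it has a private neighbor larger than $w$, and \emph{passive} otherwise.

Among the components of $G[D]$ with at least two vertices, let $C(D)$ be the one whose smallest vertex is largest, and put $\rho(D):=\min C(D)$. If $D$ is independent, put $C(D):=\emptyset$ and $\rho(D):=0$. A version of item (3) below is also used in \cite{KLMNU}.

\begin{property}\label{prop:order}
Let $D\subseteq V$ and $w\in D$.
\begin{enumerate}
\item An induced path $v_1v_2\dots v_r$ with $v_1<v_2$ is increasing.
\item If $w$ is not the smallest vertex of its component of $G[D]$, then it has a smaller neighbor in $D$.
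\item If $w$ has a smaller neighbor in $D$, then all its private neighbors are larger than $w$.
\item If $w$ is not isolated in $D$ and has a private neighbor smaller than $w$, then $w\le\rho(D)$.
\item If $w$ is passive and $u$ is a smaller neighbor of $w$, then $P(D,w)\subseteq N[u]$.
\end{enumerate}
\end{property}

\begin{proof}
Two smaller neighbors of a vertex are adjacent, which gives (1). For (2), apply (1) to a shortest path in $G[D]$ from the smallest vertex of the component to $w$. A smaller neighbor of $w$ dominates $N^-[w]$, which gives (3) and (5). Item (4) follows from (2) and (3).
\end{proof}

For $v\in C(D)-\rho(D)$, the \emph{predecessor} $p(v)$ is the smallest neighbor of $v$ in $D$. We have $p(v)<v$, so the predecessors define a tree $T(D)$ on $C(D)$, rooted at $\rho(D)$. A \emph{leaf of $D$} is a vertex of $T(D)$ that is not a predecessor. If $D$ is not independent, then $\max C(D)$ is a leaf.

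The \emph{greedy set} of $R\subseteq V$ is obtained by scanning $R$ in decreasing order and taking each vertex with no neighbor already taken. It is the unique independent set $X\subseteq R$ such that every vertex of $R\setminus X$ has a larger neighbor in $X$.

\section{When Flipping Preserves Minimality}\label{sec:flip}

Let $u$ be a vertex of a dominating set $D$, and let $X(D,u)$ be the greedy set of $P(D,u)$. \emph{Flipping} $u$ gives the dominating set
\[D/u:=(D-u)\cup X(D,u).\]
The vertices of $X(D,u)$ are isolated in $D/u$. If $u$ is active, then $X(D,u)$ contains the largest private neighbor of $u$, so it is a non-empty subset of $N(u)$. Every leaf of a solution is active, by Property~\ref{prop:order}(3).

\begin{lem}[Exchange]\label{lem:exchange}
Let $E$ be a dominating set, let $u\notin E$, and let $X$ be a non-empty set of neighbors of $u$ that are isolated in $E$. Put $D:=(E\setminus X)+u$. Then $D$ is a dominating set with $X(D,u)=X$ if and only if every $x\in X$ is passive in $E$ and satisfies $P(E,x)\subseteq N[u]$.
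\end{lem}

\begin{proof}
A vertex outside $N[u]$ has at most one neighbor in $X$, since two would give an induced $4$-cycle through $u$. Hence $D$ is dominating if and only if $P(E,x)\subseteq N[u]$ for all $x\in X$.

Assume this. Then $P(D,u)=\{y\mid N[y]\cap E\subseteq X\}$, and this set contains the independent set $X$. Suppose that some $y\in P(D,u)\setminus X$ has no larger neighbor in $X$. Its neighbors in $E$ lie both in $X$ and in the clique $N^-[y]$, so there is exactly one. That vertex is active in $E$. Conversely, if $y\in P(E,x)$ with $x\in X$ and $y>x$, then $y$ lies in $P(D,u)\setminus X$ and has no larger neighbor in $X$. So $X$ is the greedy set of $P(D,u)$ if and only if all its vertices are passive in $E$.
\end{proof}

\begin{lem}[Flipping a Leaf]\label{lem:flip}
Let $u$ be a leaf of a solution $D$. Then $E:=D/u$ is a solution, and $P(D,w)\subseteq P(E,w)$ for all $w\in C(D)-u$. If $|C(D)|\ge3$, then $T(E)=T(D)-u$.
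\end{lem}

\begin{proof}
The graph $G[E]$ is $G[D-u]$ together with isolated vertices, which gives the last claim. It remains to prove $P(D,w)\subseteq P(E,w)$ for each $w\in D-u$ that is not isolated in $D$, as all other vertices of $E$ are isolated.

Suppose that $y\in P(D,w)\setminus P(E,w)$. Since $P(D,u)$ and $P(D,w)$ are disjoint, $y$ is adjacent to some $x\in X(D,u)$. The path $uxyw$ has neither the chord $uy$ nor the chord $xw$, because $x$ and $y$ are private neighbors. As $G$ is chordal, it does not have the chord $uw$ either. By Property~\ref{prop:order}(3) we have $u<x$, and so $u<x<y<w$. Property~\ref{prop:order}(4) now gives $w\le\rho(D)<u$, a contradiction.
\end{proof}

\begin{lem}[Commutation]\label{lem:commute}
Let $U$ be a set of leaves of a solution $D$. Flipping the vertices of $U$ one after another gives a solution $D/U$ that does not depend on the order.
\end{lem}

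\begin{proof}
By Lemma~\ref{lem:flip}, each vertex of $U$ remains a leaf until it is flipped. Let $R$ be the set of vertices not dominated by $D\setminus U$. The result is a solution $(D\setminus U)\cup X$, where the set $X$ of inserted vertices is an independent subset of $R$. We show that $X$ is the greedy set of $R$.

Let $y\in R\setminus X$, and let $u$ be the last vertex of $U\cap N[y]$ to be flipped. If $y$ is a private neighbor of $u$ just before that flip, then the flip inserts a larger neighbor of $y$. Otherwise $y$ has a neighbor $x\in X$ that was inserted earlier, and $x$ is not adjacent to $u$. The vertex $p(u)\in D\setminus U$ dominates $N^-[u]$, so $y>u$. The induced path $uyx$ is therefore increasing, and $x>y$.
\end{proof}

We now invert flips. For a solution $E$ and $u\notin E$, put
\[X_u:=\{x\in N(u)\mid x>u,\ x\text{ is isolated in }E\},\qquad Y_u:=(N(u)\cap E)\setminus X_u.\]
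We say that $u$ \emph{extends} $E$ if $E=D/u$ for some solution $D$ of which $u$ is a leaf.

\begin{lem}[Adding a Leaf]\label{lem:add}
The vertex $u$ extends $E$ if and only if the following conditions hold.
\begin{enumerate}
\item[(A1)] $X_u$ is not empty, and its vertices are passive in $E$.
\item[(A2)] $u$ has a smaller neighbor in $E$, and either
\begin{enumerate}
\item[(i)] $Y_u\subseteq C(E)$, and $p(w)<u$ for every $w\in Y_u$ with $w>u$, or
\item[(ii)] $Y_u=\{z\}$, where $z$ is isolated in $E$ and $z>\rho(E)$.
\end{enumerate}
\item[(A3)] $P(E,w)\not\subseteq N[u]$ for every $w\in Y_u$.
\end{enumerate}
In that case $D=(E\setminus X_u)+u$. In case (i), $T(D)$ is $T(E)$ with $u$ attached to $\min Y_u$, and in case (ii) it is the edge $zu$. Moreover, (A2) alone implies
\begin{equation}\label{eq:far}
P(E,w)\cap N[u]=\emptyset\quad\text{for every non-isolated }w\in E\setminus Y_u.
\end{equation}
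\end{lem}

\begin{proof}
We begin with \eqref{eq:far}. Condition (A2) gives $u>\rho(E)$. Let $w$ be as in \eqref{eq:far}, so that $w$ is not adjacent to $u$, and suppose that $y\in P(E,w)\cap N[u]$. A smaller neighbor of $u$ in $E$ differs from $w$ and dominates $N^-[u]$, so $y>u$. The induced path $uyw$ is thus increasing. Property~\ref{prop:order}(4) gives $w\le\rho(E)<u$, a contradiction.

Suppose that $E=D/u$ with $u$ a leaf of the solution $D$. Property~\ref{prop:order}(3) gives $X(D,u)\subseteq X_u$. Any other larger neighbor $w$ of $u$ in $E$ belongs to $C(D)$. Its predecessor is not the leaf $u$, so $w$ is not isolated in $E$. Hence $X(D,u)=X_u$ and $D=(E\setminus X_u)+u$, and Lemma~\ref{lem:exchange} gives (A1). Now $Y_u=N(u)\cap D\subseteq C(D)-u$. So (A2)(i) holds if $|C(D)|\ge3$, and (A2)(ii) holds if $|C(D)|=2$. For $w\in Y_u$, Lemma~\ref{lem:flip} gives $\emptyset\ne P(D,w)\subseteq P(E,w)\setminus N[u]$, which is (A3).

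Conversely, assume (A1)--(A3) and put $D:=(E\setminus X_u)+u$. By Property~\ref{prop:order}(5) and Lemma~\ref{lem:exchange}, $D$ is dominating and $D/u=E$. By (A2), $T(D)$ is as stated and $u$ is a leaf. It remains to find private neighbors in $D$. The vertex $u$ has those in $X_u$. The vertices of $Y_u$ keep one by (A3). Every other vertex of $D$ is either isolated in $D$ or keeps its private neighbors by \eqref{eq:far}.
\end{proof}

Flipping leaves eventually produces an independent solution. For such a solution $D$, let $a(D)$ be its largest active vertex, or $0$ if there is none. A vertex outside $D$ with no larger neighbor in $D$ has exactly one neighbor in $D$. Hence $a(D)=0$ if and only if $D$ is the greedy set of $V$, which we denote by $D_0$.

\begin{lem}[Independent Solutions]\label{lem:indep}
If $D\ne D_0$ is an independent solution, then $D/a(D)$ is an independent solution. Given an independent solution $E$ and $u\notin E$, there is an independent solution $D$ with $a(D)=u$ and $D/u=E$ if and only if
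\begin{enumerate}
\item[(B1)] $u>a(E)$ and $X_u\ne\emptyset$, and
\item[(B2)] $Y_u=\emptyset$, or $Y_u=\{z\}$ with $z$ passive in $E$ and $P(E,z)\subseteq N[u]$.
\end{enumerate}
In that case $D=(E\setminus N(u))+u$.
\end{lem}

\begin{proof}
The set $D/a(D)$ is independent and dominating, so it is a solution.

For the second claim put $X:=N(u)\cap E=X_u\cup Y_u$. Here $Y_u\subseteq N^-[u]$, so $|Y_u|\le1$. The only independent set that can flip to $E$ at $u$ is $D:=(E\setminus X)+u$. Let $w\in E\setminus X$ with $w>u$, and let $y$ be a larger neighbor of $w$. Then $y\notin X+u$. If $y$ had a neighbor in $X+u$, there would be an induced path $wyu$ or $wyxu$ with $x\in X$. This path would be increasing, contrary to $w>u$. Hence $w$ is active in $D$ if and only if it is active in $E$.

If $D$ is a solution with $a(D)=u$ and $D/u=E$, then $X(D,u)=X$, and $X_u$ contains the largest private neighbor of $u$. Lemma~\ref{lem:exchange} and the previous paragraph give (B1) and (B2).

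Conversely, assume (B1) and (B2). By Property~\ref{prop:order}(5) and Lemma~\ref{lem:exchange}, $D$ is dominating and $D/u=E$. The vertex $u$ is active in $D$ because $X_u\subseteq P(D,u)$. No larger vertex is active, by (B1) and the second paragraph.
\end{proof}

\section{The Linear Delay Algorithm}\label{sec:linear}

The \emph{pivot} of a solution $D\ne D_0$ is $a(D)$ if $D$ is independent, and $\max C(D)$ otherwise. The \emph{parent} of $D$ is obtained by flipping the pivot. Flipping a leaf lowers the number of non-isolated vertices, and flipping $a(D)$ lowers $a$ by (B1). So the solutions form a tree $\cR$ rooted at $D_0$.

By Lemmas~\ref{lem:add} and~\ref{lem:indep}, a solution $E$ has a child with pivot $u\notin E$ exactly in the following cases:
\begin{itemize}
\item (A1), (A2)(i) and (A3) hold, and $u>\max C(E)$;
\item (A1), (A2)(ii) and (A3) hold;
\item $E$ is independent, and (B1) and (B2) hold.
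\end{itemize}
These cases are mutually exclusive, so the child is unique. We traverse $\cR$ without a stack and use the alternating output of Uno \cite{Uno}.

\begin{framed}\small
\noindent{\bf Algorithm} {\sf EnumByFlips}$(G)$
\begin{enumerate}
\item[1.] Set $E:=D_0$ and $v:=0$, and output $E$.
\item[2.] If $E$ has a child with pivot larger than $v$, replace $E$ by the child with the smallest such pivot. Output it if its level in $\cR$ is even. Set $v:=0$ and repeat Step 2.
\item[3.] If $E=D_0$, stop. Otherwise output $E$ if its level is odd, let $v$ be its pivot, set $E:=E/v$, and go to Step 2.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The algorithm is a depth-first traversal of $\cR$. It outputs each solution once, and makes $O(1)$ moves between two outputs and after the last one. Between moves it keeps only the numbering, $E$, $v$ and the parity of the level. Computing the numbering, $D_0$, a pivot or a flip takes time $O(n+m)$ and $O(n)$ words.

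For Step 2, first compute in time $O(n+m)$ the \emph{owner} of each vertex $y$, that is, the vertex $w$ with $y\in P(E,w)$, if there is one. Compute also the sizes $|P(E,w)|$, the isolated and the active vertices, and $T(E)$. Now take each $u\notin E$ in turn. One scan of $N[u]$ finds $X_u$ and $Y_u$. With one counter per owner, it also finds $|P(E,w)\cap N[u]|$ for all $w\in Y_u$. This decides all the conditions above, and a second scan resets the counters. The total time is $O(\sum_u|N[u]|)=O(n+m)$, and $O(n)$ words suffice.
\end{proof}

\section{Windows and States}\label{sec:windows}

The expensive condition is (A3). We will test it with a number of matrix-vector products proportional to the number of leaves. To compensate, a solution with many leaves will only be extended by vertices from a few short intervals.

Fix $\varepsilon>0$, put $\delta:=\varepsilon/2$, and take $b$ from Fact~\ref{fact:mm}. Set
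\[\lambda:=\lceil\log_2n\rceil,\qquad t:=(b+3)\lambda,\qquad M:=2^t,\qquad K:=2(\lambda+1)t.\]
Thus $t$ and $K$ are $\tO(1)$, and $M=\Theta(n^{b+3})$.

\subsection{Windows}

We assign an interval $f(S)$ of $V$, its \emph{window}, to each set $S\subseteq V$ of size $k\ge K$. The use of a congruence below is inspired by the modular matchings of the Boolean lattice \cite{DKS}.

Cut $V$ into consecutive intervals of length $\lceil Kn/k\rceil$, the last one possibly shorter. Let $\cI_i$ be the set of those intervals that contain at least $it$ elements of $S$. There are at most $2k/K$ intervals, so $\cI_{\lambda+1}\ne\emptyset$. Since $|\cI_1|\le2^\lambda$, there is a least $i\in\{1,\dots,\lambda\}$ with $|\cI_{i+1}|\ge|\cI_i|/2$.

List $\cI_i$ from left to right as $W_0,\dots,W_{r-1}$. Put $H(S):=\sum_jj\,|S\cap W_j|$, and let $c(j)$ be the number of intervals of $\cI_{i+1}$ to the left of $W_j$. Then $f(S)$ is the unique $W_j\in\cI_{i+1}$ such that
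\[c(j)+H(S)\equiv0\pmod{|\cI_{i+1}|}.\]
For $S'\subseteq V$ and $0\le s\le t$, let $F_s(S')$ be the set of intervals $W$ such that $W=f(S)$ for some set $S$, of size at least $K$, obtained from $S'$ by adding exactly $s$ new elements of $W$.

\begin{lem}[Few Windows]\label{lem:window}
The following hold.
\begin{enumerate}
\item $|f(S)|\le2Kn/|S|$ and $|S\cap f(S)|\ge2t$.
\item If $s\ge1$ and $u\in W\setminus S'$, then $W\in F_s(S')$ if and only if $W\in F_{s-1}(S'+u)$.
\item $F_s(S')$ has $O(\lambda t)$ members and can be computed in time $\tO(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate. The window depends only on $|S|$ and on the number of elements in each interval of the cut. It is therefore unchanged when an element of $S\cap f(S)$ is moved within $f(S)$, which gives (2).

For (3) we may assume that $s\ge1$. The cut is determined by $k=|S'|+s$, and we take all counts in this cut. Suppose that $S$ witnesses $W_j\in F_s(S')$, and let $i$ be the index used for $S$. As $|S\cap W_j|\ge(i+1)t$, the sets $S$ and $S'$ give the same $\cI_i$. They also give the same $c(j)$, and $H(S)=H(S')+sj$. The modulus $r'\ge r/2$ used for $S$ exceeds the size of $\cI_{i+1}$ for $S'$ by $0$ or $1$.

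There are thus at most $2\lambda$ choices of $(i,r')$. For each of them, $j$ must satisfy
\[c(j)+sj\equiv-H(S')\pmod{r'},\]
with $c$ computed from $S'$. The left side is strictly increasing in $j$ and lies in $[0,(t+1)r)$. So at most $2(t+1)$ indices satisfy the congruence. We test each candidate interval by adding any $s$ new elements of it to $S'$, if there is room, and evaluating $f$.
\end{proof}

\subsection{States}

Let $\ell(D)$ be the number of leaves of a solution $D$. For $e\in\{0,1\}$, let $L_e(D)$ be the set of leaves whose depth in $T(D)$ has parity $e$. When a leaf $u$ is deleted, only $p(u)$ can become a leaf, and its depth has the other parity. So for $u\in L_e(D)$ and $|C(D)|\ge3$,
\begin{equation}\label{eq:leaves}
L_e(D/u)=L_e(D)-u\qquad\text{and}\qquad \ell(D)-1\le\ell(D/u)\le\ell(D).
\end{equation}

A \emph{state} is a tuple $(E,e,W,s)$, where $E$ is a solution, $e\in\{0,1\}$ and $0\le s\le t$, such that
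\begin{equation}\label{eq:state}
W\in F_{t-s}(L_e(E))\qquad\text{and}\qquad \ell(E)\le2\,(|L_e(E)|+t-s).
\end{equation}
By Lemma~\ref{lem:window}(1), every state satisfies $|L_e(E)\cap W|\ge t$ and
\begin{equation}\label{eq:product}
\ell(E)\,|W|\le4Kn.
\end{equation}
A solution $D$ is \emph{large} if $\ell(D)\ge2K$, and \emph{small} otherwise. The \emph{entry state} of a large $D$ is $(D,e,f(L_e(D)),t)$, where $e$ is least with $|L_e(D)|\ge\ell(D)/2$.

The nodes of our second tree $\cS$ are the states and the solutions. We call the latter \emph{plain} nodes. Parents are defined as follows.
\begin{itemize}
\item A small solution other than $D_0$ has the same parent as in $\cR$.
\item The parent of a large solution is its entry state.
\item For $s\ge1$, the parent of $(E,e,W,s)$ is $(E/u,e,W,s-1)$, where $u=\max(L_e(E)\cap W)$. This is a state by \eqref{eq:leaves} and Lemma~\ref{lem:window}(2).
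\item The parent of $(E,e,W,0)$ is $E$.
\end{itemize}
Among any three consecutive parent steps one is a flip. At most $n$ flips of leaves can occur in succession, followed by at most $n$ flips in independent solutions. So $\cS$ is a tree rooted at $D_0$, with $h=O(n)$ levels.

The plain node $E$ and the states $(E,e,W,s)$ are said to \emph{carry} $E$. By Lemma~\ref{lem:window}(3), there is a bound $\mu=\tO(1)$ on the number of nodes that carry a solution $E$, and these nodes can be listed from $T(E)$ in time $\tO(n)$. Every node has at most $n+\mu$ children.

The \emph{base} of a state is its nearest plain ancestor. If the base is large, the \emph{anchor} of the state is the next plain ancestor above the base. All other nodes have no anchor.

\begin{lem}[Anchors]\label{lem:anchor}
Let $(E,e,W,s)$ be a state.
\begin{enumerate}
\item If it has no anchor, then $\ell(E)<2K+t$.
\item If it has anchor $A$, then $T(A)$ is obtained from $T(E)$ by deleting at most $2t$ leaves in succession, $\ell(A)\le\ell(E)$, and $P(E,w)\subseteq P(A,w)$ for all $w\in C(A)$.
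\item Every anchor is the base of at least $M$ states.
\end{enumerate}
\end{lem}

\begin{proof}
The base is reached from $E$ by flipping $s$ leaves, and the anchor by flipping $t$ more. So (1) and (2) follow from Lemma~\ref{lem:flip} and \eqref{eq:leaves}.

An anchor $A$ is the base of the entry state $(D,e',W',t)$ of some large solution $D$. Let $U$ consist of the $t$ largest vertices of $L_{e'}(D)\cap W'$. For each $R\subseteq U$ we have $L_{e'}(D/R)=L_{e'}(D)\setminus R$. Hence the $2^t$ tuples $\sigma_R:=(D/R,e',W',t-|R|)$ are distinct states. By Lemma~\ref{lem:commute}, for $R\ne U$ the parent of $\sigma_R$ is $\sigma_{R+u}$, where $u=\max(U\setminus R)$. So all these states have the base $D/U=A$.
\end{proof}

\section{The Algorithm with Matrix Products}\label{sec:fast}

We first compute the children of many similar nodes at once. We then traverse $\cS$ in an order that brings similar nodes together. Finally we arrange for each solution to be output once and on time.

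A node carrying $E$ is stored with $T(E)$, and with its two nearest plain proper ancestors and their trees. This takes $O(n)$ words.

\subsection{Enumeration of Children}

A \emph{class} of $T(E)$ is a set of vertices that lie on one root-to-leaf path and have congruent depths modulo $3$. The set $C(E)$ can be partitioned into at most $3\ell(E)$ classes in time $O(n)$.

\begin{lem}\label{lem:class}
A vertex $u$ that satisfies (A2)(i) has at most one neighbor in each class of $T(E)$.
\end{lem}

\begin{proof}
Let $w$ be a proper ancestor of $w'$ in $T(E)$, with both adjacent to $u$. Put $v:=w'$ if $w'<u$, and $v:=p(w')$ otherwise. In the second case $v<u$ by (A2)(i), and $v$ is adjacent to $u$ because both lie in $N^-[w']$. In either case $w\le v<u$, so $v$ and $w$ lie in the clique $N^-[u]$. If $v\ne w$, this gives $p(v)\le w$. Vertices decrease towards the root, so then $p(v)=w$. The depths of $w$ and $w'$ therefore differ by $1$ or $2$.
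\end{proof}

A \emph{group} is either a set of nodes with no anchor, or a set of states with the same anchor and the same window.

\begin{lem}\label{lem:children}
The children of a group of $\gamma$ nodes can be computed in time $\tO((\gamma+n^b)n^{1+\delta})$, plus $O(n)$ per child.
\end{lem}

\begin{proof}
We use three fixed $0/1$ matrices. Multiplying a vector by them gives, for every $u$, the sum of its entries over $N[u]$, over $N^-[u]$, and over $N[u]\setminus N^-[u]$. The nodes of the group are treated simultaneously. By Fact~\ref{fact:mm}, we can afford $\tO(1)$ such products for each node, and $\tO(n)$ other operations for each node. Consider a node carrying $E$.

\emph{Step 1: basic data.} Two products give the size of $N[y]\cap E$ and the sum of its elements, for every $y$. This determines the owners, and hence the sizes $|P(E,w)|$ and the isolated and active vertices. A constant number of further products give the following for every $u$: the sizes of $X_u$, $Y_u$ and $Y_u\cap C(E)$, the number of active vertices in $X_u$, the number of smaller neighbors in $E$, and the element of $Y_u$ when $|Y_u|=1$. This decides (A1), (A2)(ii) and (B1).

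\emph{Step 2: a single isolated neighbor.} Suppose that (A1) holds and that $Y_u=\{z\}$ with $z$ isolated, so that $z<u$. We claim that $P(E,z)\cap N[u]$ consists of
\begin{itemize}
\item the vertices of $N^-[u]$ that have an owner, and
\item the neighbors $y>u$ of $u$ that have an owner smaller than $y$.
\end{itemize}
Every vertex of $P(E,z)\cap N[u]$ is of one of these kinds. A vertex of the first kind is dominated by $z$, so its owner is $z$. For a vertex $y$ of the second kind, the owner and $u$ both lie in $N^-[y]$, so they are adjacent. The owner is active, so it is not in $X_u$, and it must be $z$.

Two more products therefore give $|P(E,z)\cap N[u]|$ for all such $u$. This finds all the extensions of case (ii). Since (B1) implies (A1), it also finds all the vertices described in Lemma~\ref{lem:indep}.

\emph{Step 3: extensions of case (i).} These are needed only for small plain nodes, and for states with $u\in W$. Indeed, by \eqref{eq:leaves} such an extension of a large solution is large, so its parent in $\cS$ is not plain.

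Take a partition of $C(E)$ into classes. For a class $Z$, three products give the size of $N(u)\cap Z$, the sum of its elements, and
\begin{equation}\label{eq:count}
\Bigl|N[u]\cap\bigcup_{w\in Z}P(E,w)\Bigr|.
\end{equation}
By Lemma~\ref{lem:class} we may reject $u$ if it has two neighbors in some class. Otherwise we obtain the list of its neighbors in $C(E)$, and with Step 1 we can check (A2)(i). If this condition holds and $N(u)\cap Z=\{w\}$, then \eqref{eq:count} equals $|P(E,w)\cap N[u]|$ by \eqref{eq:far}. So we can check (A3). Apart from the products, the time for each $u$ is proportional to the number of classes.

For a small plain node or a state with no anchor, $O(K)$ classes suffice by Lemma~\ref{lem:anchor}(1). This is within our budget.

Now let the group have anchor $A$ and window $W$. Partition $C(A)$ into at most $3\ell(A)$ classes, once for the whole group. By Lemma~\ref{lem:anchor}(2) these are also classes of $T(E)$. At most $2t$ singletons complete the partition of $C(E)$, and we use full products for them.

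For a class $Z$ of $T(A)$, Lemma~\ref{lem:anchor}(2) shows that the three vectors vanish outside
\[J_Z:=Z\cup\bigcup_{w\in Z}P(A,w).\]
So only the submatrix with rows $W$ and columns $J_Z$ is needed, and it is the same for all nodes of the group. By \eqref{eq:product},
\[\sum_Z(|W|+|J_Z|)\le3\ell(A)|W|+2n\le(12K+2)n.\]
The submatrices are built in time $O(n^2)$. Applying Fact~\ref{fact:mm} to each of them gives the claimed bound. The same inequality bounds the remaining work by $\tO(n)$ per node.

\emph{Step 4: the children.} The children of a plain node $E$ are its small children in $\cR$ and the states $(E,e,W,0)$. A state $(E,e,W,t)$ has the single child $E$ if it is an entry state, and no child otherwise.

For $s<t$, the children of $(E,e,W,s)$ are the states $(D,e,W,s+1)$ where $D$ is an extension of $E$, of case (i), by a vertex $u\in W$ with $u\in L_e(D)$ and $u>\max(L_e(E)\cap W)$. For such a $u$, the first condition of \eqref{eq:state} holds automatically by Lemma~\ref{lem:window}(2).

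The depth of $u$ and the number $\ell(D)$ follow in constant time from $p(u)=\min Y_u$. So the remaining tests take constant time for each $u$. Each child is then built in time $O(n)$ from the adjacency matrix.
\end{proof}

\subsection{Enumeration of Nodes}

We keep one first-in first-out queue for each level of $\cS$. Each pass through Steps 2 and 3 below is a \emph{round}. It is \emph{full} if it removes $M$ nodes.

\begin{framed}\small
\noindent{\bf Algorithm} {\sf EnumNodes}$(G)$
\begin{enumerate}
\item[1.] Put $D_0$ in the queue of level $0$.
\item[2.] If some queue has at least $M$ nodes, remove the first $M$ nodes of the deepest such queue. Otherwise remove all nodes of the shallowest non-empty queue, or stop if there is none.
\item[3.] Sort the removed nodes into maximal groups and apply Lemma~\ref{lem:children}. Append the children to the queue of the next level, in the order in which their parents were removed. Go to Step 2.
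\end{enumerate}
\end{framed}

\begin{lem}\label{lem:rounds}
{\sf EnumNodes} processes every node of $\cS$ once and uses polynomial space. At most $h$ rounds are not full. Any $R$ consecutive rounds take time $\tO(RMn^{1+\delta})+n^{O(1)}$.
\end{lem}

\begin{proof}
Each node other than the root is queued exactly once, when its parent is processed. A queue receives nodes only in a round at the start of which it has fewer than $M$. So the queues together never hold more than $\Pi:=hM(1+n+\mu)$ nodes, which is polynomial. After a round that is not full, the queue of its level and all shallower queues stay empty. Hence there are at most $h$ such rounds. Note also that the descendants of a node on a given level are consecutive in the order in which that level is processed.

Fix $R$ consecutive rounds, and let $\alpha$ be the number of distinct anchors of the nodes that they process. At most $2\Pi h$ of these anchors have a node of their subtree in a queue at the start or at the end of the period. Every other one has its whole subtree processed during the period. By Lemma~\ref{lem:anchor}(3), each of the latter is the base of at least $M$ of the processed nodes, of which there are at most $RM$. Therefore $\alpha\le R+2\Pi h$.

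Next we count the pairs formed by a round and an anchor of one of its nodes. For each anchor and each level, set aside the first such round of the period. This accounts for at most $h\alpha$ pairs. In any other pair the anchor is an ancestor of the first node of the round, because its descendants on that level are consecutive. This accounts for at most $hR$ pairs.

There are at most $n^2$ intervals of $V$. So the total number of groups is at most
\[R+n^2h(\alpha+R)=O(n^3R)+n^{O(1)}.\]
The groups contain at most $RM$ nodes and have at most $RM+\Pi$ children. Sorting takes time $\tO(Mn)$ per round. Since $n^{b+3}\le M$, Lemma~\ref{lem:children} gives the claimed time.
\end{proof}

\subsection{Enumeration of Solutions}

It remains to choose where each solution is output. The output queues used below are standard; see \cite{Uno}, and \cite{CK} for their use with repetitions.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
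We may assume that $n$ is large in terms of $\varepsilon$. Recall that $\delta=\varepsilon/2$, so $\tO(n^{1+\delta})=O(n^{1+\varepsilon})$.

(a) Run {\sf EnumNodes} and output the plain nodes. There are at most $\mu\nu$ nodes, and hence at most $\mu\nu/M+h$ rounds. Lemma~\ref{lem:rounds} gives the bounds.

(b) Store the solutions seen so far in a binary trie, at a cost of $O(n)$ per node. Put each solution in an output queue the first time that a processed node carries it. The first $R$ rounds find at least $(R-h)M/\mu$ distinct solutions. By Lemma~\ref{lem:rounds}, there are $d=O(n^{1+\varepsilon})$ and $\pi=n^{O(1)}$ such that after $\tau$ steps the search has either ended or found at least $\tau/d-\pi$ solutions. Run $\pi d$ steps as pre-processing, and then output one solution after every $d$ further steps. One is always available until all have been output.

(c) Construct the field with $2^n$ elements, which takes polynomial time \cite{Shoup}. Identify its elements with the subsets of $V$ and with the integers in $[0,2^n)$. Choose a uniformly random polynomial $g$ of degree less than $M$ over this field. Its values at any $M$ distinct points are independent and uniform.

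For a solution $E$, number the $\mu_E\le\mu$ nodes that carry it from $0$, in a fixed order. \emph{Report} $E$ when the node numbered $g(E)\bmod\mu_E$ is processed. Whatever $g$ is, each solution is reported exactly once. Fast multipoint evaluation \cite{GG} computes the values needed in a round with $\tO(M)$ field operations, each taking time $\tO(n)$. So the bounds of Lemma~\ref{lem:rounds} still hold.

The rounds do not depend on $g$. The nodes of a full round carry between $M/\mu$ and $M$ distinct solutions. Each of these is reported in that round with probability at least $1/(2\mu)$, independently of the others. By the Chernoff bound, the round reports fewer than $M/(4\mu^2)$ solutions with probability at most $\exp(-M/(16\mu^2))$. There are at most $\mu2^n$ rounds, and $M\ge n^4$. So with probability at least $1-2^{-n}$, every full round reports at least $M/(4\mu^2)$ solutions.

By Lemma~\ref{lem:rounds}, there are $d=O(n^{1+\varepsilon})$ and $\pi=n^{O(1)}$, independent of $g$, such that in this event \emph{any} $\tau$ consecutive steps of the search report at least $\tau/d-\pi$ solutions. Send the reports to a queue of capacity $\pi+2$, and suspend the search whenever this queue is full. The pre-processing runs until the queue is full or the search ends. Afterwards we alternate between one output and up to $d$ steps of the search.

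By the $j$-th output after the queue was last full, the search has either ended or run for at least $(j-1)d$ steps. In the second case it has reported at least $j-1-\pi$ further solutions. So the queue is never empty before the search ends, and the delay is $O(d)$. If the event fails and the queue becomes empty, we wait for the next report, so the output is still correct. The space is polynomial in all cases.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The minimal dominating sets of a chordal graph can be listed with delay linear in the size of the graph. After a polynomial pre-processing, they can be listed with a delay within a factor $n^\varepsilon$ of the worst-case time needed to write one down.

Two gaps remain. First, Theorem~\ref{thm:fast} obtains the delay $O(n^{1+\varepsilon})$ and polynomial space together only by randomization. Can the node at which a solution is reported be chosen deterministically? Second, we do not reach delay $O(n)$. The overhead of matrix multiplication is the only loss that is more than polylogarithmic. Is delay $O(n)$ possible, even in split graphs?

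\end{document}
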